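\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\def\Fc{\mathcal{F}}
\def\Gc{\mathcal{G}}
\def\Hc{\mathcal{H}}
\def\Tc{\mathcal{T}}
\def\MF{\mathcal{MF}}
\def\dS{\dot S}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Push}{Push}
\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\Teich}{Teich}

\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Forgetting punctures by exchanging bigons]{Forgetting punctures of measured foliations by exchanging bigons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

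\begin{abstract}
Kahn and Park proved that filling in a puncture induces a map between spaces of measured foliations, and they determined its effect on extremal length. We give a short proof of their theorem. The map is constructed by exchanging the sides of bigons, with no use of cube complexes. The extremal length formula then needs only a length--area estimate, and the density of generic minimal foliations with non-zero image follows from Dehn twists and the Baire category theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A curve, a mapping class, or a complex structure on a punctured surface still makes sense after a puncture is filled in. A measured foliation may not, because it can have a single prong there. Kahn and Park \cite{KP} showed that there is nevertheless a canonical way to forget a puncture of a measured foliation, and that it is compatible with Teichm\"uller geometry. Their proof rests on a theory of CAT(0) cube complexes of multicurves. In this article, we derive their main theorem from classical facts about foliations and quadratic differentials.

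\subsection*{The forgetting map and its properties}
Let $S=S_{g,n}$ have genus $g$ and $n$ punctures, with $\chi(S)<0$. Fix $x\in S$ and put $\dS=S\setminus\{x\}$. We call $\gamma\in C(\dS)$ a {\it lift} of $\zeta\in C(S)$ if it is isotopic to $\zeta$ in $S$. Let $\pi\colon\Tc(\dS)\to\Tc(S)$ be the map of Teichm\"uller spaces that fills in $x$. For $\Fc\in\MF(\dS)$, $\zeta\in C(S)$, and $Y\in\Tc(S)$, set
\[
 \varphi(\Fc)(\zeta)=\inf_{\gamma\text{ a lift of }\zeta}\pair{\Fc}{\gamma},
 \qquad
 E(\Fc;Y)=\inf_{X\in\pi^{-1}(Y)}\EL(\Fc;X).
\]

\begin{theorem}[{Kahn--Park \cite[Theorem 1]{KP}}]\label{theorem:main}
For each $\Fc\in\MF(\dS)$, a unique $\Phi(\Fc)\in\MF(S)$ satisfies
\[
 \pair{\Phi(\Fc)}{\zeta}=\varphi(\Fc)(\zeta)\qquad\text{for all }\zeta\in C(S).
\]
The resulting map $\Phi$ has the following properties.
\begin{enumerate}
\item Each function $\Fc\mapsto\pair{\Phi(\Fc)}{\zeta}$ is upper semi-continuous.
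\item The set $\Phi^{-1}(0)$ is a dense $G_\delta$. It contains the projectively invariant foliations of all point-pushing pseudo-Anosov mapping classes.
\item (Theorem \ref{thm:EL}) We have $\EL(\Phi(\Fc);Y)=E(\Fc;Y)$ for all $Y\in\Tc(S)$. The infimum defining $E(\Fc;Y)$ is attained exactly when $\Fc$ is $x$-non-generic of non-annular type.
\item (Theorem \ref{thm:geodesic}) If $\Phi(\Fc)\ne0$ and $(X_t)_{t\ge0}$ is a unit speed Teichm\"uller ray generated by $\Fc$, then
\[
 t-\frac12\log\frac{\EL(\Fc;X_0)}{\EL(\Phi(\Fc);\pi(X_0))}\le d_{\Teich}(\pi(X_0),\pi(X_t))\le t.
\]
\item (Theorem \ref{thm:dense}) If $S\neq S_{0,3}$, the $x$-generic minimal foliations outside $\Phi^{-1}(0)$ are dense in $\MF(\dS)$.
\end{enumerate}
The existence of $\Phi$ and statements (1)--(4) persist when several punctures are forgotten (Proposition \ref{prop:several}).
\end{theorem}

The exception in (5) is not stated in \cite{KP}, but it is necessary, since $\MF(S_{0,3})=\{0\}$.

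Here $\Fc$ is {\it minimal} if $\pair{\Fc}{\beta}>0$ for all $\beta\in C(\dS)$. The ray {\it generated by} $\Fc$ stretches vertically by $e^t$ and contracts horizontally by $e^t$ the quadratic differential with horizontal foliation $\Fc$.

If $\Fc$ has one prong at $x$, let $L_x$ be the leaf issuing from $x$. We call $\Fc$ {\it $x$-generic} if it has one prong at $x$ and $L_x$ is infinite, and {\it $x$-non-generic} otherwise. A non-generic foliation is of {\it annular type} if $L_x$ joins $x$ to another one-pronged puncture, and of {\it non-annular type} in all remaining cases, including $\Fc=0$. Whitehead moves preserve each of the three types.

\subsection*{Bigons and limits of point-pushing orbits}
Choose nearly shortest curves in $S$, for the transverse measure of $\Fc$, in finitely many isotopy classes. Exchanging the two sides of a bigon preserves their total length, so we may assume that they are in minimal position. If $\Fc$ is $x$-generic, we can also drag one of them along $L_x$, at no cost, until it passes through $x$.

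Up to point-pushing, there are only finitely many such configurations. Hence the point-pushing orbit of $\Fc$ has a limit $\Gc$ for which the infima are attained. The curve through $x$ has two push-offs, and they have the same intersection number with $\Gc$. This equality forces $\Gc$ to be a foliation of $S$, and such foliations converge to $\Phi(\Fc)$.

\subsection*{Relation to earlier work}
The plan of passing to a non-generic limit of a point-pushing orbit is due to Kahn and Park. So are the move along $L_x$ (their canonical simple pull), the treatment of the annular type by moving $x$ toward the other puncture, and the deductions of (1), (2), and (4).

The present proof differs from theirs in three places. First, Lemmas \ref{lem:criterion} and \ref{lem:exchange} replace the cube complexes, their boundaries, the iteration of pulls, and the reduction to minimal foliations. Second, Lemma \ref{lem:area} replaces the gradient flow of extremal length. Third, Lemma \ref{lem:twist} replaces the inductive surgery used for (5). We use no result of \cite{KP}, and we do not reprove its theorems on cube complexes or complex dynamics.

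The tools have older sources. Cutting and pasting is the standard way to show that shortest curves intersect minimally; see Freedman--Hass--Scott \cite{FHS} and Neumann-Coto \cite[Proposition 2.2]{NC}. Lemma \ref{lem:area} is a form of the minimal norm property of Marden--Strebel \cite{MS} and Gardiner \cite{Ga}. The chains of disjoint lifts in Section \ref{sec:dense} are paths in the trees of Kent--Leininger--Schleimer \cite{KLS}. Luo \cite{Luo}, and for closed surfaces Mart\'inez-Granado and Thurston \cite{MT}, characterize the functions on curves that come from measured laminations. We do not need these characterizations.

\subsection*{Notations}
Punctures are also regarded as marked points. Curves in $S$ avoid the punctures of $S$, but they may pass through $x$.

$C(S)$: the isotopy classes of essential simple closed curves.

$\MF(S)$: the measured foliations up to isotopy and Whitehead moves, together with $0$.

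$\pair{\cdot}{\cdot}$ and $\EL$: intersection number and extremal length.

$\MCG(S)$: the group of mapping classes preserving orientation and each puncture.

$\Push$: the point-pushing subgroup, which is the kernel of $\MCG(\dS)\to\MCG(S)$.

$\Hor(q)$ and $\|q\|$: the horizontal foliation and the area of a quadratic differential $q$.

\section{Measured foliations near the forgotten puncture}

In this section, we list the classical results that we use, treat the non-generic foliations, and give a numerical criterion for the non-annular type.

\subsection{Classical results}
A finite set of curves in minimal position {\it fills} if its complementary regions are disks with at most one puncture each.

\begin{enumerate}[label=(F\arabic*),leftmargin=*]
\item\label{F:top} {\it Topology} \cite{FLP,PH}. Intersection numbers with curves embed $\MF(S)$ in $\mathbb R^{C(S)}$ and extend to a continuous pairing on $\MF(S)$. Weighted curves are dense, and $\MCG(S)$ acts minimally on projective classes. If $Z$ fills, then each set $\{\Fc:\sum_{\zeta\in Z}\pair{\Fc}{\zeta}\le B\}$ is compact.

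\item\label{F:normal} {\it Normal forms} \cite[Expos\'es 5, 6, 11]{FLP}, \cite{PH}. A foliation of a subsurface defines an element of $\MF(S)$ by collapsing each complementary region onto any spine through its marked points. Given a pants decomposition, every class has such a representative which, on each pair of pants, is the standard model determined by the three boundary intersection numbers. (Closed leaves parallel to the cuffs are placed between the pants.) If $\pair{\Fc}{\zeta}>0$, then some representative of $\Fc$ is transverse to a curve in $\zeta$, and this curve has transverse measure $\pair{\Fc}{\zeta}$. If $\beta$ bounds a twice-punctured disk $D$, then the classes with $\pair{\Fc}{\beta}=0$ are uniquely the sums $\Fc_0+t\beta$ with $t\ge0$ and $\Fc_0\in\MF(S\setminus D)$, where $\partial D$ counts as a puncture.

\item\label{F:qd} {\it Quadratic differentials} \cite{HM,Ke,Ga,GM}. For each $Y$, the map $\Hor$ is a homeomorphism from the integrable holomorphic quadratic differentials on $Y$ onto $\MF(S)$. Write $\Fc\mapsto q_{\Fc,Y}$ for its inverse. For a weighted curve $w\zeta$, the differential $q_{w\zeta,Y}$ consists of one cylinder of height $w$. We have $\pair{\Hor(q)}{\Hor(-q)}=\|q\|$ and
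\[
 \EL(\Fc;Y)=\|q_{\Fc,Y}\|=\sup_{\zeta\in C(S)}\frac{\pair{\Fc}{\zeta}^2}{\EL(\zeta;Y)}\le e^{2d_{\Teich}(Y,Y')}\EL(\Fc;Y').
\]

\item\label{F:leaf} {\it Infinite leaves} \cite[\S\S11, 15]{St}. An infinite half-leaf of $\Hor(q)$ is recurrent, and a plane domain of connectivity at most three contains no recurrent half-leaf. Thus an infinite half-leaf cannot stay in an open disk with at most two marked points.

\item\label{F:mcg} {\it Mapping classes}. The group $\Push$ contains pseudo-Anosov elements \cite{Kra}. Only finitely many mapping classes fix every curve of a filling set \cite{FM}. If $T=\prod_jT_{\alpha_j}^{k_j}$ is a product of Dehn twists about disjoint curves, with $k_j\ge0$, then by \cite[Proposition 3.4]{FM}
\[
 \Big|\pair{T\delta}{\beta}-\sum_jk_j\pair{\delta}{\alpha_j}\pair{\alpha_j}{\beta}\Big|\le\pair{\delta}{\beta}
 \qquad\text{for all curves }\delta,\beta.
\]
\end{enumerate}

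Given a representative of $\Fc\in\MF(\dS)$, let $\ell_\Fc(c)$ be the total transverse measure of a piecewise smooth path $c$. By definition, $\pair{\Fc}{\gamma}$ is the infimum of $\ell_\Fc$ over the simple closed curves in $\gamma$. A curve through $x$ can be pushed off $x$, to either side, with arbitrarily small change of $\ell_\Fc$. Hence
\begin{equation}\label{eqn:length}
 \varphi(\Fc)(\zeta)=\inf\{\ell_\Fc(c): c\text{ is a simple closed curve in $S$ isotopic to }\zeta\}.
\end{equation}

\subsection{Foliations of non-generic type}
We call $\Gc\in\MF(\dS)$ {\it removable} if it is $0$ or has a representative with at least two prongs at $x$. This is the same as being of non-annular type. Indeed, suppose that $L_x$ ends at a point $y$ with at least two prongs. If $y$ is marked, a Whitehead move splits the marked point off, so we may assume that it is unmarked. Collapsing $L_x$ then leaves at least two prongs at $x$.

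For removable $\Gc$, unmarking $x$ in such a representative gives $\overline\Gc\in\MF(S)$. We put $\overline 0=0$.

\begin{lem}\label{lem:removable}
Let $\Gc$ be removable.
\begin{enumerate}
\item $\varphi(\Gc)=\pair{\overline\Gc}{\cdot}$.
\item For each $Y\in\Tc(S)$, some $X\in\pi^{-1}(Y)$ has $q_{\Gc,X}=q_{\overline\Gc,Y}$.
\item If $\varphi(\Gc)(\zeta)>0$, then $\varphi(\Gc)(\zeta)=\pair{\Gc}{\gamma}$ for some lift $\gamma$ of $\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement (1) is \eqref{eqn:length}. For the others, assume $\Gc\ne0$ and let $\Gc'$ be any representative of $\overline\Gc$. We claim that there is a homeomorphism $h$ of $S$, isotopic to the identity, such that $h^*\Gc'$ with $x$ marked represents $\Gc$.

Join $\overline\Gc$ to $\Gc'$ by finitely many isotopies and Whitehead moves, and follow the point $x$. An isotopy carries $x$ along. A Whitehead move takes place near a singular point, or near a saddle connection with an unmarked end. Before making it, slide $x$ along leaves away from that place, passing through the unmarked end if necessary. Sliding along a leaf is an isotopy, and sliding through an unmarked singular point is a collapse followed by an expansion. So every step can be made with $x$ marked, which proves the claim.

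For (2), take $\Gc'=\Hor(q_{\overline\Gc,Y})$ and $X=h^*Y$. For (3), use \ref{F:normal} to take $\Gc'$ transverse to a curve $c$ in $\zeta$. After replacing $c$ by a parallel transversal, it misses $h(x)$, and we take $\gamma=h^{-1}(c)$.
\end{proof}

\begin{lem}\label{lem:annular}
If $\Fc$ is of annular type, then some $\Hc\in\MF(S)$ satisfies $\varphi(\Fc)=\pair{\Hc}{\cdot}$ and $E(\Fc;Y)\le\EL(\Hc;Y)$ for all $Y$.
\end{lem}

\begin{proof}
Let $L_x=[x,y]$, and let $D$ be a small disk around it, bounded by a closed leaf $\beta$. Write $\Fc=\Fc_0+t\beta$ as in \ref{F:normal}. Shrinking $D$ to $y$ identifies $\Fc_0$ with a class $\Hc\in\MF(S)$. Put $q=q_{\Hc,Y}$.

Let $a_\epsilon$ be a horizontal segment of $q$ of small length $\epsilon$ starting at $y$. (If $q=0$, use a radial segment in a fixed chart.) Isotope the marking of $Y$ so that it sends $[x,y]$ to $a_\epsilon$. This defines $X_\epsilon\in\pi^{-1}(Y)$. On $X_\epsilon$, the foliation $\Hor(q)$ has zero intersection with $\beta$, has no closed leaf parallel to $\beta$, and induces $\Hc$. It is therefore $\Fc_0$. In particular, $\Fc_0$ is removable and $\overline{\Fc_0}=\Hc$.

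A given curve $c$ in $Y$ misses $a_\epsilon$ for small $\epsilon$. Its class $\gamma$ in $X_\epsilon$ is then disjoint from $\beta$, so $\pair{\Fc}{\gamma}=\pair{\Fc_0}{\gamma}\le\ell_{\Hor(q)}(c)$. Thus
\[
 \varphi(\Fc)\le\pair{\Hc}{\cdot}=\varphi(\Fc_0)\le\varphi(\Fc).
\]
Finally, $a_\epsilon$ is surrounded by annuli of modulus tending to infinity, so $\EL(\beta;X_\epsilon)\to0$. The supremum formula in \ref{F:qd} gives
\[
 \EL(\Fc;X_\epsilon)^{1/2}\le\|q\|^{1/2}+t\,\EL(\beta;X_\epsilon)^{1/2}\longrightarrow\EL(\Hc;Y)^{1/2}.\qedhere
\]
\end{proof}

\subsection{A criterion for removability}

\begin{lem}\label{lem:criterion}
Let $A\subset S$ be an essential annulus with $x$ in its interior, and let $\gamma_0,\gamma_1$ be its boundary curves. If $\Gc\in\MF(\dS)$ satisfies $\pair{\Gc}{\gamma_0}=\pair{\Gc}{\gamma_1}$, then $\Gc$ is removable.
\end{lem}

\begin{proof}
Assume $\Gc\ne0$, and let $\mu$ be the common value. Put $\Gc$ in normal form for a pants decomposition of $\dS$ that contains $A\setminus\{x\}$. The boundary numbers of this pair of pants are $(\mu,\mu,0)$.

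If $\mu>0$, the model is the foliation of $A$ by arcs from $\gamma_0$ to $\gamma_1$, which has two prongs at $x$. If $\mu=0$, then $A$ lies in a complementary region $W$ of the support. Choose a spine of $W$ through the marked points of $S$, ignoring $x$. It has an edge, since $W$ contains an essential curve of $S$. Isotope the spine so that this edge passes through $x$. Collapsing $W$ onto it leaves at least two prongs at $x$.
\end{proof}

\section{Construction of the forgetting map}

In this section, we construct $\Phi$ and prove Theorem \ref{theorem:main}-(1,2). The construction also yields half of the extremal length formula.

\begin{thm}\label{thm:construction}
For every $\Fc\in\MF(\dS)$, there is a unique $\Phi(\Fc)\in\MF(S)$ with $\pair{\Phi(\Fc)}{\cdot}=\varphi(\Fc)$. Moreover, $E(\Fc;Y)\le\EL(\Phi(\Fc);Y)$ for all $Y\in\Tc(S)$.
\end{thm}

As functions of $\Fc$, both $\varphi(\Fc)(\zeta)$ and $E(\Fc;Y)$ are infima of $\Push$-invariant families of continuous functions. They are therefore $\Push$-invariant and upper semi-continuous. Consequently,
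\begin{equation}\label{eqn:usc}
 \varphi(\Fc)\le\varphi(\Gc)\quad\text{and}\quad E(\Fc;Y)\le E(\Gc;Y)
 \qquad\text{for all }\Gc\in\overline{\Push\cdot\Fc}.
\end{equation}

\subsection{Exchanging bigons}
In this subsection, $\Fc$ is $x$-generic and is represented by a quadratic differential, and $Z=\{\zeta_1,\dots,\zeta_k\}\subset C(S)$ fills $S$.

\begin{lem}\label{lem:exchange}
For every $\epsilon>0$, there are simple closed curves $c_j\in\zeta_j$, in general position and pairwise in minimal position in $S$, such that exactly one of them passes through $x$ and
\[
 \ell_\Fc(c_j)<\varphi(\Fc)(\zeta_j)+\epsilon\qquad\text{for all }j.
\]
\end{lem}

\begin{proof}
By \eqref{eqn:length}, we always have $\ell_\Fc(c_j)\ge\varphi(\Fc)(\zeta_j)$. So it suffices to maintain the strict inequality
\begin{equation}\label{eqn:total}
 \sum_j\ell_\Fc(c_j)<\sum_j\varphi(\Fc)(\zeta_j)+\epsilon.
\end{equation}
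Start with curves in general position that satisfy it.

Suppose that $c_i$ and $c_j$ are not in minimal position in $S$. By the bigon criterion \cite[Proposition 1.7]{FM}, they form a bigon, and an innermost one is a disk $B\subset S$ with $B\cap(c_i\cup c_j)=\partial B$. This disk may contain $x$. Give each of the two curves the side of $B$ that belonged to the other. Both remain simple and keep their isotopy classes in $S$, and the total length is unchanged. They now touch without crossing at the corners of $B$, and we separate them there by a perturbation that preserves \eqref{eqn:total}. The total number of double points has dropped by two. After finitely many exchanges the curves are in minimal position, and we may assume that they avoid $x$.

Since $Z$ fills, the complementary region containing $x$ is a disk with at most one other marked point. By \ref{F:leaf}, the leaf $L_x$ reaches its boundary. So the region contains an arc of arbitrarily small transverse measure from $x$ to a point lying on exactly one $c_j$. Push a thin finger of this curve along the arc until it passes through $x$. This creates no double point and preserves \eqref{eqn:total}.
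\end{proof}

\begin{prop}\label{prop:limit}
Some removable $\Gc\in\overline{\Push\cdot\Fc}$ satisfies $\varphi(\Gc)=\varphi(\Fc)$ on $Z$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:exchange} with $\epsilon\to0$. Each resulting system is a graph with $\sum_{i<j}\pair{\zeta_i}{\zeta_j}$ double points, with $x$ on an edge, and with faces that are at most once-punctured disks. So there are finitely many labeled systems up to orientation-preserving homeomorphisms fixing $x$ and the punctures. A homeomorphism between two of the systems fixes each $\zeta_j$, so by \ref{F:mcg} it has finitely many possible classes in $\MCG(S)$. Hence there are finitely many systems even up to $\Push$.

Passing to a subsequence, we obtain one system $(c_j)$ and foliations $\Fc_l\in\Push\cdot\Fc$ with $\ell_{\Fc_l}(c_j)\to\varphi(\Fc)(\zeta_j)$ for all $j$. Say $x\in c_1$. Let $\gamma_0,\gamma_1$ bound a thin annular neighborhood of $c_1$, and put $\zeta_0=\zeta_1$ and $\gamma_j=c_j$ for $j\ge2$. Each $\gamma_j$ is a lift of $\zeta_j$, and $\pair{\Fc_l}{\gamma_j}$ lies between $\varphi(\Fc)(\zeta_j)$ and the $\Fc_l$-length of the corresponding curve of the system. Therefore
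\[
 \pair{\Fc_l}{\gamma_j}\longrightarrow\varphi(\Fc)(\zeta_j)\qquad\text{for }0\le j\le k.
\]
The curves $\gamma_0,\dots,\gamma_k$ are in minimal position, and they fill $\dS$ because $x$ lies in a rectangle between $\gamma_0$ and $\gamma_1$. By \ref{F:top}, a subsequence of $(\Fc_l)$ converges to some $\Gc$, and $\pair{\Gc}{\gamma_j}=\varphi(\Fc)(\zeta_j)$.

In particular $\pair{\Gc}{\gamma_0}=\pair{\Gc}{\gamma_1}$, so $\Gc$ is removable by Lemma \ref{lem:criterion}. We also get $\varphi(\Gc)\le\varphi(\Fc)$ on $Z$, and \eqref{eqn:usc} is the reverse inequality.
\end{proof}

\subsection{Existence, semi-continuity, and the vanishing locus}

\begin{proof}[Proof of Theorem \ref{thm:construction}]
Uniqueness follows from \ref{F:top}. If $S=S_{0,3}$, then $\Phi=0$, the fiber of $\pi$ is all of $\Tc(\dS)$, and $\EL(\Fc;\cdot)$ tends to $0$ along a ray generated by $\Fc$. So assume $S\ne S_{0,3}$. Lemmas \ref{lem:removable} and \ref{lem:annular} settle the non-generic case.

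Let $\Fc$ be $x$-generic. Exhaust $C(S)$ by finite filling sets $Z_1\subset Z_2\subset\cdots$, and let $\Gc_N$ be given by Proposition \ref{prop:limit} for $Z_N$. By Lemma \ref{lem:removable}-(1), $\pair{\overline{\Gc_N}}{\cdot}=\varphi(\Fc)$ on $Z_N$. By \ref{F:top}, a subsequence of $(\overline{\Gc_N})$ converges to some $\Phi(\Fc)$, and $\pair{\Phi(\Fc)}{\cdot}=\varphi(\Fc)$ on all of $C(S)$. Along this subsequence, \eqref{eqn:usc} and Lemma \ref{lem:removable}-(2) give
\[
 E(\Fc;Y)\le E(\Gc_N;Y)\le\EL(\overline{\Gc_N};Y)\longrightarrow\EL(\Phi(\Fc);Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem:main}-(1,2)]
Statement (1) was noted before \eqref{eqn:usc}. It implies that
\[
 \Phi^{-1}(0)=\bigcap_{\zeta\in C(S)}\bigcap_{N\ge1}\{\Fc:\varphi(\Fc)(\zeta)<1/N\}
\]
is a $G_\delta$. If $\psi\in\Push$ is pseudo-Anosov and $\Fc$ is one of its invariant foliations, then $\psi\Fc=\lambda\Fc$ with $\lambda\ne1$. So $\varphi(\Fc)=\varphi(\psi\Fc)=\lambda\varphi(\Fc)$, and $\Phi(\Fc)=0$. Thus $\Phi^{-1}(0)$ has a non-zero element. Being invariant under scaling and under $\MCG(\dS)$, it is dense by \ref{F:top}.
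\end{proof}

\section{Extremal lengths and Teichm\"uller rays}

In this section, we prove Theorem \ref{theorem:main}-(3,4) and pass to several punctures.

\begin{thm}\label{thm:EL}
For all $\Fc$ and $Y$, we have $E(\Fc;Y)=\EL(\Phi(\Fc);Y)$. The infimum defining $E(\Fc;Y)$ is attained if and only if $\Fc$ is removable.
\end{thm}

\begin{lem}\label{lem:area}
Let $X\in\pi^{-1}(Y)$, and regard $p=q_{\Fc,X}$ and $q=q_{\Phi(\Fc),Y}$ as meromorphic differentials on $Y$. Then $\|q\|\le\|p\|$, and equality implies $|p|=|q|$.
\end{lem}

\begin{proof}
We may assume $q\ne0$. Let $r=q_{w\zeta,Y}$ for a weighted curve $w\zeta$. By \eqref{eqn:length}, every closed leaf in the cylinder of $r$ has $|p|^{1/2}$-length at least $\pair{\Phi(\Fc)}{\zeta}$. Integrating over these leaves gives
\[
 \pair{\Phi(\Fc)}{w\zeta}\le\int_Y|p|^{1/2}|r|^{1/2}.
\]
Let $w\zeta$ tend to $\Hor(-q)$. By \ref{F:qd}, the left side tends to $\|q\|$ and $r\to-q$ in norm. Hence
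\[
 \|q\|\le\int_Y|p|^{1/2}|q|^{1/2}\le\|p\|^{1/2}\|q\|^{1/2}.
\]
If $\|p\|=\|q\|$, then equality holds in the Cauchy--Schwarz inequality, so $|p|=|q|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EL}]
Theorem \ref{thm:construction} and Lemma \ref{lem:area} are the two inequalities. If the infimum is attained at $X$, then $q_{\Fc,X}$ has no pole at $x$ by Lemma \ref{lem:area}, so $\Fc$ is removable. The converse is Lemma \ref{lem:removable}-(2).
\end{proof}

\begin{thm}\label{thm:geodesic}
The inequalities in Theorem \ref{theorem:main}-(4) hold.
\end{thm}

\begin{proof}
Put $d=d_{\Teich}(\pi(X_0),\pi(X_t))$. A quasiconformal map extends over $x$ with the same dilatation, so $d\le t$. By \ref{F:qd} and Lemma \ref{lem:area},
\[
 e^{-2d}\EL(\Phi(\Fc);\pi(X_0))\le\EL(\Phi(\Fc);\pi(X_t))\le\EL(\Fc;X_t)=e^{-2t}\EL(\Fc;X_0).
\]
Taking logarithms gives the lower bound for $d$.
\end{proof}

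\begin{prop}\label{prop:several}
Let $\Phi\colon\MF(S_{g,n+m})\to\MF(S_{g,n})$ be the composition of $m$ one-puncture maps. Define lifts, $\pi$, $\varphi$, $E$, and $\Push$ by forgetting all $m$ punctures. Then $\pair{\Phi(\Fc)}{\cdot}=\varphi(\Fc)$, and Theorem \ref{theorem:main}-(1--4) hold. The infimum in (3) is attained if and only if $\Fc$ is $0$ or has a representative with at least two prongs at each forgotten puncture.
\end{prop}

\begin{proof}
Lifts and fibers can be formed one puncture at a time. So the formulas for $\varphi$ and $E$ follow by iterating the one-puncture formulas, and the proofs of (1), (2), and (4) apply as they stand.

If the infimum is attained at $X$, then equality holds in Lemma \ref{lem:area} at every stage. Hence $|q_{\Fc,X}|=|q_{\Phi(\Fc),Y}|$, and $q_{\Fc,X}$ has no pole at a forgotten puncture. Conversely, if $\Fc$ has a representative as stated, then it is removable at every stage. Applying Lemma \ref{lem:removable}-(2) $m$ times, starting from $Y$, gives a point where the infimum is attained.
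\end{proof}

\section{Generic foliations with non-zero image}\label{sec:dense}

In this section, we assume $S\ne S_{0,3}$ and prove Theorem \ref{theorem:main}-(5).

\begin{thm}\label{thm:dense}
Every non-empty open set $U\subset\MF(\dS)$ contains an $x$-generic minimal foliation $\Fc$ with $\Phi(\Fc)\ne0$.
\end{thm}

A {\it parallel system} is a sum $A=\sum_ja_j\alpha_j$, where $a_j>0$ and the $\alpha_j$ are one or two disjoint lifts of a single curve $\alpha\in C(S)$. Every lift $\delta$ of $\eta\in C(S)$ has $\pair{\alpha_j}{\delta}\ge\pair{\alpha}{\eta}$. Equality holds for all $j$ if $\delta$ is drawn in minimal position with the $\alpha_j$ in $S$. Therefore
\begin{equation}\label{eqn:parallel}
 \varphi(A)(\eta)=\sum_ja_j\pair{\alpha}{\eta}.
\end{equation}

The next lemma perturbs $A$ so that $\varphi$ drops, but only slightly.

\begin{lem}\label{lem:twist}
Let $A$ be a parallel system with $\varphi(A)(\zeta)>b>0$, and let $\beta\in C(\dS)$. Then $A$ is a limit of parallel systems $A_k$ such that $\pair{A_k}{\beta}>0$ and
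\[
 b<\lim_{k\to\infty}\varphi(A_k)(\zeta)<\varphi(A)(\zeta).
\]
\end{lem}

\begin{proof}
Choose $\eta\in C(S)$ that crosses $\alpha$, and that crosses $\beta$ in $S$ if $\beta$ is essential there. On the lifts of $\eta$, the function $\pair{A}{\cdot}$ attains its infimum. It is also unbounded, as one sees by iterating a pseudo-Anosov element of $\Push$. Any two lifts are joined by an isotopy in $S$ that crosses $x$ finitely many times, and the lifts just before and just after a crossing can be made disjoint. So there are disjoint lifts $\delta,\delta'$ of $\eta$ with
\[
 \varphi(A)(\eta)=\pair{A}{\delta}<\pair{A}{\delta'}.
\]
For $s>0$, put $H=\delta+s\delta'$ and
\[
 r_j=\frac{(1+s)\pair{\eta}{\alpha}}{\pair{H}{\alpha_j}}
 =\frac{(1+s)\pair{\eta}{\alpha}}{\pair{\eta}{\alpha}+s\pair{\delta'}{\alpha_j}}.
\]
Then $r_j\le1$ for all $j$, with strict inequality for some $j$, and $r_j\to1$ as $s\to0$. By \eqref{eqn:parallel}, we can fix $s$ so small that
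\begin{equation}\label{eqn:drop}
 b<\sum_jr_ja_j\pair{\alpha}{\zeta}<\varphi(A)(\zeta).
\end{equation}

Let $k_j=\lfloor ka_j/\pair{H}{\alpha_j}\rfloor$, $T_k=\prod_jT_{\alpha_j}^{k_j}$, and $A_k=\frac1kT_kH$. By \ref{F:mcg}, $A_k\to A$. Moreover, $A_k$ is a parallel system of total weight $(1+s)/k$ over the curve $T_\alpha^{\sum k_j}\eta$. By \eqref{eqn:parallel} and \ref{F:mcg} applied in $S$, the numbers $\varphi(A_k)(\zeta)$ converge to the middle term of \eqref{eqn:drop}.

If $\pair{A}{\beta}>0$, then $\pair{A_k}{\beta}>0$ for large $k$. Otherwise $T_k$ fixes $\beta$, and it suffices to show $\pair{H}{\beta}>0$. If $\beta$ is essential in $S$, this follows from the choice of $\eta$. If not, $\beta$ bounds a disk containing $x$ and another puncture $y$. The curves $\delta$ and $\delta'$ are distinct in $\dS$, so they bound an annulus whose only marked point is $x$. They separate $x$ from $y$, and neither lies in the disk, so one of them crosses $\beta$.
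\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
By the minimality in \ref{F:top}, $U$ contains a positive multiple $A_0$ of a lift of a curve in $C(S)$. Choose $\zeta\in C(S)$ and $b$ with $\varphi(A_0)(\zeta)>b>0$. Let $K$ be the closure of the set of parallel systems $A$ with $\varphi(A)(\zeta)>b$. By upper semi-continuity, $\varphi(\Fc)(\zeta)\ge b$ for all $\Fc\in K$.

For $\beta\in C(\dS)$ and a lift $\gamma$ of $\zeta$, consider
\[
 O_{\beta,\gamma}=\{\Fc\in K:\pair{\Fc}{\beta}>0\text{ and }\varphi(\Fc)(\zeta)<\pair{\Fc}{\gamma}\}.
\]
This set is open in $K$, again by upper semi-continuity. It is also dense in $K$: the systems $A_k$ of Lemma \ref{lem:twist} lie in it for large $k$, because $\pair{A_k}{\gamma}\to\pair{A}{\gamma}\ge\varphi(A)(\zeta)$.

By the Baire category theorem, some $\Fc\in U\cap K$ lies in every $O_{\beta,\gamma}$. This foliation is minimal, and $\Phi(\Fc)\neq0$. It is not of annular type, since it has no closed leaf. The infimum $\varphi(\Fc)(\zeta)$ is positive and is not attained, so $\Fc$ is not removable, by Lemma \ref{lem:removable}-(3). Hence $\Fc$ is $x$-generic.
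\end{proof}

\end{document}
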